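# Bottleneck effects without a fit: Optimal bounds from r-space to p-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two bottleneck phenomena of Lohse and Müller-Groeling [1] without parametrizing the structure function. Among all spectra with given energy, dissipation, and compensated peak height, a sharply truncated power law has the largest second order structure function over an explicit range of separations. Under Kolmogorov's equation it also has the smallest skewness. A single r-space measurement therefore gives an optimal lower bound on the energy pileup. It follows that extended self similarity with any exponent $0<\zeta<1$, even if it holds only within a small fixed tolerance, forces pileups at both ends of the inertial range at all large Reynolds numbers. For $\zeta=2/3$ the critical tolerance at the viscous end lies between 12% and 14%. Two sum rules fix the content of the pileups.

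PACS: 47.27.-i

---

Structure functions and spectra carry the same information about a turbulent flow, but they approach their scaling laws differently. Lohse and Müller-Groeling [1] transformed a Batchelor fit [2] of measured structure functions and found that the spectrum overshoots its power law twice. One pileup lies near the dissipation scale, where a bottleneck is expected [3] and observed [4]. The other lies near the forcing scale $L$. Their calculation treats the fit as exact at every $r$. This is a serious assumption, because the transformation to p-space amplifies small errors without bound. Later treatments of ordinary viscosity use more flexible fits or a closure.

In this letter we replace the fit by inequalities. First, we find the lowest spectral peak that is compatible with one value of the structure function, or with one value of the skewness. These bounds need no scaling hypothesis. Second, we use them to show that both pileups follow from Kolmogorov's equation and *approximate* extended self similarity (ESS) [5]. The parametrization of ref. [1] is a special case of this hypothesis.

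Consider homogeneous, isotropic, incompressible flow with spectrum $E(p)\ge0$, energy $e=\int E\,dp$, and enstrophy $\Omega=\int p^2E\,dp=\epsilon/2\nu$. The total and longitudinal structure functions are [6]

$$
D(r)=4\int_0^\infty E(p)\,k(pr)\,dp,\qquad
D_L(r)=\frac1{r^3}\int_0^r\rho^2D(\rho)\,d\rho=\frac43\int_0^\infty E(p)\,k_L(pr)\,dp. \tag{1}
$$

Here $k(x)=1-j_0(x)$ and $k_L(x)=1-3j_1(x)/x$, with $j_n$ the spherical Bessel functions. Both kernels lie between positive multiples of $\min(x^2,1)$.

We fix a reference law $E_0=Ap^{-1-\zeta}$ with $0<\zeta<1$ and call $g=E/E_0$ the compensated spectrum. The local scaling exponent is $\zeta_p(p)=\zeta-d\ln g/d\ln p$; whenever we mention it, $E$ is taken to be positive and differentiable. Define

$$
J(x)=\int_0^x\frac{k(t)}{t^{1+\zeta}}\,dt,\qquad
J_L(x)=\int_0^x\frac{k_L(t)}{t^{1+\zeta}}\,dt=\frac{3J(x)-x^{-\zeta}k_L(x)}{3+\zeta}. \tag{2}
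$$

The last form follows from $3k=3k_L+xk_L'$. The limits for $x\to\infty$ are $I=\Gamma(-1-\zeta)\cos(\pi\zeta/2)$ and $I_L=3I/(3+\zeta)$.

The reference law has $D=D_0\equiv4AIr^\zeta$ and $D_L=Cr^\zeta$, where $C=4AI_L/3$. As in [1], the crossover length $r_d$ is the separation at which $D_0$ meets the viscous asymptote $2\Omega r^2/3$, so that $\Omega r_d^{2-\zeta}=6AI$. For $\zeta=2/3$ and $A=C_K\epsilon^{2/3}$ with $C_K=1.6$, this is about $10.6$ Kolmogorov lengths.

Our basic result compares $E$ with the *band spectrum* $E_*$, which equals $BE_0$ for $p_0<p<p_1$ and vanishes elsewhere. We allow $p_0=0$ and $p_1=\infty$.

*Suppose that $g\le B$, and that neither the energy nor the enstrophy of $E$ exceeds that of $E_*$. Then, whenever $p_0r\le\pi/2$,*

$$
\begin{aligned}
D(r)&\le U(r)\equiv4BAr^\zeta\,[J(p_1r)-J(p_0r)],\\
D_L(r)&\le U_L(r)\equiv\tfrac43BAr^\zeta\,[J_L(p_1r)-J_L(p_0r)].
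\end{aligned}\tag{3}
$$

*Both bounds are attained by $E=E_*$.*

For the proof put $x_i=p_ir$. We first show that

$$
Q(x)=\frac{k(x)-k(x_0)}{x^2-x_0^2} \tag{4}
$$

decreases strictly on $(0,\infty)$. As a function of $s=x^2$, the kernel obeys $d^2k/ds^2=-j_2(x)/4x^2$. This is negative up to the first zero $x\approx5.76$ of $j_2$. Hence for $x\le5$ the quotient $Q$ is a chord slope of a strictly concave function, and it decreases. For $x\ge5$ let $\theta=1-x_0^2/x^2\in(0,1]$. Then $Q'$ has the sign of

$$
(2+\theta)\frac{\sin x}{x}-\theta\cos x-2j_0(x_0)\;\le\;\sqrt{1+\frac9{25}}-\frac4\pi\;<\;0 .
$$

So $Q$ decreases everywhere, and it tends to zero.

Now set $b=Q(x_1)\ge0$ and $a=k(x_0)-bx_0^2=x_0^2[Q(0)-b]\ge0$. The function

$$
w(x)=k(x)-a-bx^2=(x^2-x_0^2)\,[Q(x)-Q(x_1)]
$$

is positive for $x_0<x<x_1$, where $E\le E_*$. It is negative outside this interval, where $E\ge E_*=0$. Therefore $\int(E_*-E)\,w(pr)\,dp\ge0$, that is,

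$$
U-D\ \ge\ 4a\,(e_*-e)+4br^2(\Omega_*-\Omega)\ \ge\ 0 .
$$

The energy term is absent if $p_0=0$, and the enstrophy term is absent if $p_1=\infty$. The same inequality holds at every smaller separation, so integration in (1) gives $D_L\le U_L$. This proves (3). The sign argument is the classical bathtub principle [7]. It applies to the oscillating kernel $k$ because (4) is monotone.

The case $x_0=0$ also shows that $D(r)/r^2$ decreases for every spectrum. Thus $D\le5D_L$, and from $rD_L'=D-3D_L$ we obtain

$$
|rD_L'|\le3D_L\le\tfrac25\Omega r^2 . \tag{5}
$$

We begin with the viscous end. Take $p_0=0$ and give $E_*$ the enstrophy of the flow. Then (3) states that $g\le B$ implies

$$
\frac{D(r)}{D_0(r)}\le B\,\frac{J(p_1r)}{I}\quad\text{for all }r,\qquad (p_1r_d)^{2-\zeta}=\frac{6(2-\zeta)I}{B}. \tag{6}
$$

Requiring an inertial plateau would not improve this bound. Setting $g=1$ below a very small wave number changes $D(r)$ and $\Omega$ arbitrarily little.

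To obtain numbers, write $J(x)=I-x^{-\zeta}/\zeta+\int_x^\infty t^{-2-\zeta}\sin t\,dt$. At $x=3\pi$ the integral is negative, since its successive half periods form an alternating series of decreasing terms. Also $k_L(3\pi)=1-1/(3\pi^2)$. For $\zeta=2/3$ we have $I=1.20552$, $I_L=0.98634$, and $(3\pi)^{-2/3}=0.22412$. Hence

$$
J(3\pi)<0.8694,\qquad J_L(3\pi)<0.6523,\qquad 3\pi/p_1=1.722\,B^{3/4}r_d . \tag{7}
$$

The data discussed in [1] follow $D/D_0=(1+r_d^2/r^2)^{-2/3}$. At $r=1.95\,r_d$ this exceeds $0.855$, whereas (6) with $B=1.18$ allows less than $0.852$. Given $A$ and $\Omega$, this one value already proves a pileup of more than 18%. At $r=1.722\,r_d$ the data give $0.824$, and $B=1$ allows less than $0.722$. The measured value would have to be lowered by more than 12% before any spectrum without a pileup could match it.

Next we bring in the dynamics. In a stationary Navier–Stokes flow driven on the scale $L$, the signed third order longitudinal structure function obeys Kolmogorov's equation [6,8],

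$$
-D_3(r)=\tfrac45\epsilon r\,\Phi(r)-6\nu D_L'(r). \tag{8}
$$

Here $\Phi$ is the average of $15j_2(pr)/(pr)^2$ over the spectrum of the energy input. We use only that $\Phi$ is bounded and equals $1+O(r^2/L^2)$.

*Under the assumptions of (3), at every separation with $Y\equiv\frac45\epsilon r\Phi-6\nu U/r\ge0$,*

$$
\frac{-D_3}{D_L^{1/\zeta}}\ \ge\ \frac{Y}{U_L^{1/\zeta}}+\frac{18\nu}{r}\,U_L^{1-1/\zeta}. \tag{9}
$$

*Equality holds for the band spectrum.*

Indeed, inserting $rD_L'=D-3D_L$ and $D\le U$ into (8) gives $-D_3\ge Y+18\nu D_L/r$. After division by $D_L^{1/\zeta}$, both terms on the right are nonincreasing in $D_L$. We may therefore replace $D_L$ by $U_L$.

It is convenient to express (9) through

$$
G(r)=\frac{D_L(r)}{C\,|5D_3(r)/4\epsilon|^{\zeta}} . \tag{10}
$$

ESS between the second and the signed third moment is the statement $G=1$. For $\zeta=2/3$ we have $G=(S_\infty/S)^{2/3}$, where $S=|D_3|/D_L^{3/2}$ is the skewness and $S_\infty=\frac45\epsilon C^{-3/2}$ is its inertial range value. For $p_0=0$ and $\Phi=1$, inequality (9) becomes

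$$
G(r)\le B\,G_*(p_1r),\qquad G_*(x)=\frac{J_L(x)}{I_L\,h(x)^\zeta},\qquad h(x)=1-15(2-\zeta)\,x^{\zeta-2}\,[J(x)-J_L(x)] . \tag{11}
$$

We call $x$ *admissible* if $Y>0$, which means $15(2-\zeta)x^{\zeta-2}J(x)<1$. All large $x$ are admissible, and

$$
G_*(x)=1-\frac{x^{-\zeta}}{\zeta I_L}+O(x^{\zeta-2}). \tag{12}
$$

Because $\zeta<1$, the negative term dominates the remainder.

For $\zeta=2/3$ the point $x=3\pi$ is admissible, since $20x^{-4/3}J<0.88$. The right side of (9) is nonincreasing in $U$ and in $U_L$, so we may insert the upper bounds (7). This gives

$$
G_*(3\pi)<0.78 . \tag{13}
$$

Without a pileup, the skewness at $r=1.722\,r_d$ must therefore exceed $S_\infty$ by more than 45%. If instead the skewness at $r=3\pi/p_1\approx2.07\,r_d$ (for $B=1.28$) is at most $S_\infty$, the pileup exceeds 28%.

We can now derive the bottleneck at finite Reynolds number and locate it. Consider flows with fixed forcing and $\nu\to0$. Fix $A$, $\zeta$, $N\ge1$, and $\ell\le L$, and assume that ESS holds within a tolerance $\delta$:

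$$
|G(r)-1|\le\delta\qquad\text{for}\quad Nr_d\le r\le\ell . \tag{14}
$$

Let $W(\rho)$ denote the wave number interval $[1/(M\rho),\,M/\rho]$.

*Let $1+\delta<B'<B$, and suppose that $BG_*(x)<1-\delta$ for some admissible $x\ge Np_1r_d$, with $p_1r_d$ given by (6). Then for every large $M$ and all sufficiently small $\nu$,*

$$
\sup_{W(r_d)}g>B,\qquad\text{whereas}\qquad \inf_{W(R)}g<B'\quad\text{for}\quad M^3r_d\le R\le L/M^3 . \tag{15}
$$

In the proof, $o(1)$ denotes a quantity that becomes small when first $M$ is taken large and then $\nu$ small. By (5) and (8), $|D_3|\le\mathrm{const}\cdot\epsilon r$. Hence (14) gives $D_L\le\mathrm{const}\cdot r^\zeta$ in its range of validity. Using this in (5) and (8) once more, we find in the same range

$$
-D_3=\tfrac45\epsilon r\left[\Phi(r)+O\big((r_d/r)^{2-\zeta}\big)\right]. \tag{16}
$$

For $R$ as in (15) it follows that $D_L(R)\le(1+\delta+o(1))\,CR^\zeta$. On the other hand, keeping only the modes of $W(R)$ in (1) gives

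$$
D_L(R)\ \ge\ CR^\zeta\;\frac{J_L(M)-J_L(1/M)}{I_L}\;\inf_{W(R)}g .
$$

The fraction tends to one as $M\to\infty$. This proves the second part of (15).

For the first part, assume $g\le B$ on $W(r_d)$ and take $r=x/p_1$, a fixed multiple of $r_d$. The modes below $W(r_d)$ have enstrophy at most $\mathrm{const}\cdot D_L(Mr_d)/(Mr_d)^2=O(M^{\zeta-2})\,\Omega$. The modes above it have energy at most $\Omega r_d^2/M^2$. Together they contribute only $o(1)\,Cr^\zeta$ to $D(r)$ and $D_L(r)$. The remaining modes satisfy (3) with $p_0=0$. Since $\Phi(r)\to1$ and $x$ is admissible, the derivation of (9) yields $G(r)\le BG_*(x)+o(1)<1-\delta$. This contradicts (14) and completes the proof.

Between $W(M^3r_d)$ and $W(r_d)$, the function $\ln g$ thus rises by more than $\ln(B/B')$, over a range of at most $5\ln M$ in $\ln p$. At some $p$ of order $1/r_d$ we therefore have

$$
\zeta_p(p)\le\zeta-\gamma,\qquad \gamma=\frac{\ln(B/B')}{5\ln M}>0, \tag{17}
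$$

with $\gamma$ independent of the Reynolds number.

By (12), the hypothesis of (15) holds with $B=1+2\delta$ whenever $0<\delta\le\mathrm{const}\cdot N^{-\zeta}$. This covers every $\zeta<1$ and every $N$. For $\zeta=2/3$ and $N=1.7$, eq. (13) allows $B=1.28(1-\delta)$, which exceeds $1+\delta$ for all $\delta\le0.12$. *ESS within 12% above $1.7\,r_d$ forces a bottleneck.*

This tolerance is close to the best possible. Let $\zeta=2/3$, $x\ge8$, and $y=x^{-2/3}\le1/4$. Then $|k_L-1|\le3.03\,y^3$, and so $|J_L-I_L+3y/2|\le1.14\,y^4$. By (2), $h=1-\frac{20}{3}y^2(yk_L+\frac23J_L)$. Hence

$$
1-1.54\,y\le J_L/I_L\le1-1.50\,y,\qquad 1-4.49\,y^2\le h\le1-4.28\,y^2 .
$$

These bounds give $G_*\le1$. They also give a lower bound on $G_*$ that decreases with $y$ and exceeds $0.756$ at $y=1/4$. In an infinite system, the band spectrum with $B=1.14$ has $p_1r>8$ for $r\ge1.7\,r_d$. With $D_3$ taken from (8), it satisfies $0.86\le G\le1.14$ there, although its $g$ is monotone. So 12% cannot be replaced by 14%.

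Earlier derivations of the pileup start from more specific input. Gravanis and Akylas [9] and Su, Yang, and Pullin [10] refine the interpolation formula. Katul et al. [11], whose starting point is closest to ours, close (8) with a model for the skewness, in the tradition of Obukhov's constant skewness closure [6]. Frisch et al. [12] use a spectral closure and hyperviscosity. That a spectrum without a pileup can give a slow r-space crossover was seen for an exponential cutoff in [1,13]. Inequalities (6) and (9) show that this is true of *every* such spectrum, and they give the optimal constants.

The mechanism can be read from (12). At large $r$, the structure function counts all the energy in smaller eddies [14]. Viscosity removes a fixed amount of that energy, which by itself would leave a relative deficit of order $r^{-\zeta}$ in $D_L$. The constant flux in (8) allows $D_3$ only a relative deficit of order $r^{\zeta-2}$. If $\zeta<1$ and the two moments are tied together, the missing energy has to reappear at other wave numbers. The argument stops at $\zeta=1$, the exponent of the ordinary Burgers equation, which has no bottleneck [12].

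This balance can be made exact. Write $f_\pm$ for the positive and negative parts of $f$.

*In an infinite system ($\Phi=1$) with $G(r)=1+o(r^{-\zeta})$ as $r\to\infty$,*

$$
\int_0^\infty(E-E_0)_+\,dp=\int_0^\infty(E-E_0)_-\,dp\ \ge\ \frac{A}{\zeta}\,p_1^{-\zeta}, \tag{18}
$$

*where $p_1$ is given by (6) with $B=1$.* The two integrals may both be infinite. For $\zeta=2/3$ the lower bound equals $(3C_K/2)^{3/2}(\epsilon\nu)^{1/2}$.

To prove (18), note that $D_L/r^2\to0$ by dominated convergence. Then (5) and (8) give $-D_3\sim\frac45\epsilon r$. Hence $D_L\sim Cr^\zeta$, and (16) holds for large $r$. Consequently $D_L-Cr^\zeta=O(r^{2\zeta-2})+o(1)$ tends to zero.

Now $3j_1(x)/x$ is the spherical mean of a plane wave in five dimensions. Averaging (1) over the probability measure $d\mu_q\propto r^4e^{-q^2r^2/4}dr$ therefore gives

$$
\int_0^\infty(E-E_0)\big(1-e^{-p^2/q^2}\big)\,dp=\frac34\int_0^\infty(D_L-Cr^\zeta)\,d\mu_q . \tag{19}
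$$

The right side vanishes as $q\to0$. Monotone convergence, applied separately to the positive and negative parts on the left, proves the equality in (18). For the inequality put $m=\min(E,E_0)$. Then

$$
\int(E_0-m)\,dp\ \ge\int(E_0-m)\min\Big(1,\frac{p^2}{p_1^2}\Big)dp\ \ge\int_{p_1}^\infty E_0\,dp+\frac{\Omega-\int p^2m\,dp}{p_1^2},
$$

and the last term is nonnegative.

We turn to the infrared end, where energy and enstrophy exchange roles. Suppose that the flows in (14) have energy at most $\bar e$. Choose the band with $p_1=\infty$ and $p_0=(BA/\zeta\bar e)^{1/\zeta}$, whose energy is $\bar e$.

*Let $1+\delta<B'<B$. Suppose that at some $r\le\ell$ with $p_0r\le\pi/2$ and $\Phi(r)>0$,*

$$
B\left[1-J_L(p_0r)/I_L\right]<(1-\delta)\,\Phi(r)^\zeta . \tag{20}
$$

*Then for every large $M$ and all sufficiently small $\nu$ we have $\sup_{W(L)}g>B$. Moreover $\zeta_p(p)\ge\zeta+\gamma$ at some $p$ of order $1/L$, with $\gamma$ as in (17).*

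Assume to the contrary that $g\le B$ on $W(L)$. The modes above $W(L)$ have energy at most $\mathrm{const}\cdot D_L(L/M)=O(M^{-\zeta})$. Those below it have enstrophy at most $\bar e/(ML)^2$. Applying (3) to the remaining modes gives

$$
D_L(r)\le BCr^\zeta\left[1-J_L(p_0r)/I_L\right]+o(1).
$$

Together with (16) and (20), this implies $G(r)<1-\delta$, contradicting (14). The second part of (15) used only $B'>1+\delta$. So $g$ falls from above $B$ in $W(L)$ to below $B'$ in $W(L/M^3)$, which gives the statement about $\zeta_p$.

For small $r$ we have $J_L(p_0r)\sim(p_0r)^{2-\zeta}/[10(2-\zeta)]$, whereas $1-\Phi=O(r^2)$. Thus (20) holds with $B=1+2\delta$ whenever $0<\delta\le\mathrm{const}\cdot(\ell/L)^{2-\zeta}$. The shape of the large scale forcing affects only the constant.

There is again a sum rule. *If $\nu=0$ in (8), the energy $e$ is finite, and $G(r)=1+o(r^{2-\zeta})$ as $r\to0$, then*

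$$
\int_0^\infty p^2(E-E_0)_+\,dp=\int_0^\infty p^2(E-E_0)_-\,dp\ \ge\ \frac{A\,p_0^{2-\zeta}}{2-\zeta},\qquad p_0=\Big(\frac{A}{\zeta e}\Big)^{1/\zeta}. \tag{21}
$$

In this case $(D_L-Cr^\zeta)/r^2$ is bounded and vanishes as $r\to0$. Multiplying (19) by $q^2$ and letting $q\to\infty$ proves the equality, because $q^2(1-e^{-p^2/q^2})$ increases to $p^2$. The inequality follows as before, with the weight $\min(p^2,p_0^2)$.

The evidence from one measurement is much weaker at this end. For the large scale crossover assumed in [1], $D/D_0=(1+r^2/L^2)^{-1/3}$, the band with $B=1$ has $p_0L=(2I/3)^{-3/2}=1.388$. At $r=0.2L$ it allows $D/D_0\le0.9813$, while the fit gives $0.9870$. The pileup is thus certified with a margin of 0.6%, compared with 12% at the viscous end.

We finally put the two ends together. *For every $0<\zeta<1$ and every choice of $N$ and $\ell$ there is a tolerance $\delta>0$ such that (8), (14), and bounded energy force both bottlenecks at all large Reynolds numbers.* This includes the two-crossover formula of [1], for which

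$$
D/D_0=(1+r_d^2/r^2)^{\zeta/2-1}(1+r^2/L^2)^{-\zeta/2}.
$$

By (1) and (8), that formula has $G-1=O\big((r_d/r)^{2-\zeta}+r^2/L^2\big)$. If $N$ is large and $(\ell/L)^{2-\zeta}=N^{-\zeta}$, this deviation is $o(N^{-\zeta})$ throughout the range (14). It therefore lies within both tolerances.

The slow convergence of the effective spectral exponent found in [1] is equally general. Average $\zeta_p$ over $\ln p$, from the dip in $W(L/M^3)$ to the peak in $W(r_d)$. By (15),

$$
\zeta_p^{(\mathrm{eff})}\le\zeta-\frac{\ln(B/B')}{\ln(L/r_d)} . \tag{22}
$$

Conversely, a spectrum without pileups forces slow convergence in r-space, with no assumption about ESS. *If $E\le C_K\epsilon^{2/3}p^{-5/3}$ for all $p$, then at large Taylor–Reynolds number*

$$
\max_r\frac{D(r)}{D_0(r)}\le1-\big(\kappa+o(1)\big)\,C_K\,Re_\lambda^{-2/3},\qquad \kappa=\frac3I\Big(\frac{405}{256}\Big)^{1/3}\approx2.90, \tag{23}
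$$

*and $\kappa$ is optimal.*

To see this, choose the band with $B=1$ that has the energy and enstrophy of the flow. It exists because, at fixed energy, the enstrophy of a band runs continuously from $0$ to $\infty$ as $p_0$ increases. From $Re_\lambda=\frac23e\,(15/\epsilon\nu)^{1/2}$ we find

$$
(p_0/p_1)^{2/3}\sim(45/2)^{1/2}\,C_K^{3/2}/Re_\lambda .
$$

For $p_0r>\pi/2$, applying (3) to the wider band $(\pi/2r,\infty)$ keeps $D/D_0$ below the constant $1-J(\pi/2)/I$. For smaller $r$, eq. (3) bounds $I(1-D/D_0)$ from below by $I-J(p_1r)+J(p_0r)$. This is small only if $p_1r\gg1\gg p_0r$, where it is asymptotic to

$$
\tfrac32(p_1r)^{-2/3}+\tfrac18(p_0r)^{4/3}.
$$

The minimum over $r$ is $3(9/128)^{1/3}(p_0/p_1)^{4/9}$, which gives (23). The band spectrum attains it.

We close with a question left open in [1], the behavior of power spectra. The one-dimensional longitudinal spectrum $E_1$ is defined by $D_L=2\int_0^\infty E_1(p)(1-\cos pr)\,dp$. Averaging over a one-dimensional Gaussian gives the analogue of (19). The equalities in (18) and (21) therefore hold, under the same hypotheses, for $E_1$ and its own power law. The negative parts cannot vanish, since $\Omega$ is finite in the first case and $e$ in the second. Both pileups are thus present in $E_1$, even if they are much weaker there [15].

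The scope of these results differs. Inequalities (3), (6), and (23) are kinematic, and (9) uses only Kolmogorov's equation in addition. They are optimal among nonnegative spectra; we do not claim that a Navier–Stokes flow realizes the band spectrum. The existence of the two pileups and the sum rules are conditional on ESS of the stated accuracy for the *signed* third moment, whereas experiments often use the absolute moment. Deriving that property from the equations of motion remains an open problem.
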